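\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}

\title{Polycyclic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Papasoglu showed that splitting over a two-ended subgroup is a quasi-isometry invariant of one-ended finitely presented groups, other than virtual surface groups. It is open whether this holds for finitely generated groups, and whether it extends to polycyclic subgroups of larger Hirsch length. We prove both statements for groups that have a common model geometry. If two groups act properly and cocompactly on the same proper geodesic space, then the least Hirsch length of a polycyclic subgroup of codimension one is the same for both. Only finite generation is involved. The main step is a theorem on locally finite graphs: a polycyclic group which separates a graph, and is minimal with this property, normalizes a compact open group of automorphisms. The case of arbitrary quasi-isometries is not settled here.
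\end{abstract}

\maketitle

\section{Introduction}

Let a group $J$ act on a connected locally finite graph $X=(VX,EX)$. We say that $J$ \emph{separates} $X$ if $VX$ can be divided into two sets, each reaching arbitrarily far from an orbit of $J$, so that all edges between them stay close to that orbit. The trivial group separates $X$ when $X$ has more than one end. If a finitely generated group splits over a subgroup $J$, then $J$ separates its Cayley graph.

\begin{exam}\label{exam:tree}
Let $T$ be the $3$-regular tree and let $J$ be generated by a translation with axis $\ell$. Then $J$ separates $T$. A vertex stabilizer in $\Aut T$ moves $\ell$ to uncountably many lines, while a discrete subgroup of $\Aut T$ has only countably many axes. So if two groups act properly and cocompactly on $T$, a separating cyclic subgroup of one need not be close to any subgroup of the other. The same happens with separating copies of $\Z^2$ in the product of $T$ and a line. In both cases a subgroup of smaller rank already separates the graph.
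\end{exam}

\begin{exam}\label{exam:triangle}
A surface group of genus two and a hyperbolic triangle group both act properly and cocompactly on the hyperbolic plane. Each is separated by an infinite cyclic subgroup, but only the first one splits.
\end{exam}

By Stallings' theorem \cite{St}, splitting over a finite subgroup is a quasi-isometry invariant of finitely generated groups. Apart from virtual surface groups, the same holds for splittings of one-ended groups over two-ended subgroups. This was proved by Bowditch \cite{Bo} for hyperbolic groups and by Papasoglu \cite{P1} for finitely presented groups. Papasoglu characterizes these splittings by the existence of a separating quasi-line. In \cite{P3} he shows that the characterization fails for the lamplighter group. As far as we know, it is open whether the invariance itself holds for all finitely generated groups.

For edge groups such as $\Z^n$ with $n\ge 2$ the problem is open even for finitely presented groups. There are results when the vertex groups are coarse Poincar\'e duality groups \cite{MSW,P2}. Margolis \cite{Ma} treats groups of type $FP_{n+1}$ under further conditions on the way they are separated.

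In this paper we solve both problems for groups with a \emph{common model geometry}, that is, groups acting properly and cocompactly by isometries on the same proper geodesic space. For a finitely generated group $G$ let $\sigma(G)$ be the least Hirsch length of a polycyclic subgroup that separates a Cayley graph of $G$, and let $\sigma(G)=\infty$ if there is none. We show in Theorem~\ref{theo:model} that
\begin{center}
\emph{if $G$ and $H$ have a common model geometry, then $\sigma(G)=\sigma(H)$.}
\end{center}
The algebraic torus theorem of Dunwoody and Swenson \cite{DS} turns this into a statement about splittings, with the exceptions suggested by Example~\ref{exam:triangle}. We assume nothing about presentations, vertex groups, torsion or the distortion of the edge group.

This falls short of quasi-isometry invariance, since quasi-isometric groups need not have a common model geometry \cite{SW}. On the other hand, groups that do have one can be very different. A product of two free groups can share one with a simple group \cite{BM}, and a solvable wreath product can have the same Cayley graph as a group that is not virtually solvable \cite{Dy}. The general question of what such groups must have in common is studied in \cite{LB}.

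The main point is that the behaviour in Example~\ref{exam:tree} only occurs when a smaller subgroup separates. If a compact group of automorphisms spreads an orbit of a polycyclic group $J$ further and further, then the theory of Willis \cite{Wi,ShW} provides a compact group which almost fixes one half of the orbit and makes the other half branch like a tree (see \cite{Mo} for this picture). We uncross all translates of a cut by this compact group. For two cuts, uncrossing means passing to their intersection and union, as in \cite{Du,DK}. Here we average the translates and take a level set. For almost every level the branching half of the coboundary disappears. The resulting set and one of its translates then differ by a cut for a subgroup of smaller Hirsch length.

\subsection{Index of definitions}
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
\ref{defi:cut} & $J$-finite, $J$-cut, essential & \ref{defi:expand} & expanded subgroup\\
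\ref{defi:thin} & full subgroup, thin group & \ref{defi:agree} & agreement at infinity\\
\ref{defi:deep} & deep component & \ref{defi:exc} & exceptional group
\end{tabular}
\end{center}

\section{Cuts and thin groups}

Graphs are simple, connected and locally finite. Actions need not be faithful or proper. For $A\subset VX$ we write $A^*=VX\setminus A$, and $\delta A$ for the set of edges between $A$ and $A^*$. Symmetric difference is denoted by $+$.

\begin{defi}\label{defi:cut}
Let $J$ act on $X$. A set of vertices or edges is \emph{$J$-finite} if it lies in finitely many $J$-orbits, or equivalently in a bounded neighbourhood of one orbit. A \emph{$J$-cut} is a set $A\subset VX$ for which $\delta A$ is $J$-finite. It is \emph{essential} if neither $A$ nor $A^*$ is $J$-finite.
\end{defi}

Thus $J$ separates $X$ if and only if there is an essential $J$-cut. We do not require $J$-cuts to be invariant, so none of these notions changes when $J$ is replaced by a subgroup of finite index.

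\begin{lemm}\label{lemm:qi}
Let $J$ act on $X$ and $J'$ on $X'$. Suppose that a quasi-isometry $\phi\colon VX\to VX'$ takes an orbit $Jv$ to within finite Hausdorff distance of an orbit $J'v'$. Then $J$ separates $X$ if and only if $J'$ separates $X'$.
\end{lemm}

\begin{proof}
Let $A'$ be an essential $J'$-cut and put $A=\phi^{-1}(A')$. The vertices of an edge in $\delta A$ have images at bounded distance from each other and on opposite sides of $A'$. These images are therefore close to $\delta A'$, and so the edge is close to $Jv$. A vertex of $A'$ far from $J'v'$ is close to some $\phi(w)$. Then $w\in A$, and $w$ is far from $Jv$. The same applies to the complements, so $A$ is an essential $J$-cut. For the converse use a quasi-inverse.
\end{proof}

In particular we can speak of a subgroup separating a finitely generated group without naming a Cayley graph. The lemma also shows that $\sigma$ is unchanged on passing to a subgroup of finite index or dividing by a finite normal subgroup.

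Any two vertex stabilizers $J_v$ are commensurable, so the choice of $v$ does not matter in the next definition.

\begin{defi}\label{defi:thin}
A subgroup $J'$ of $J$ is \emph{full} if $J'\cap J_v$ has finite index in $J_v$. We call $J$ \emph{thin} if it separates $X$ and every full subgroup that separates $X$ has finite index in $J$.
\end{defi}

For a proper action every subgroup is full. A subgroup of finite index in a thin group is thin.

\begin{defi}\label{defi:deep}
Let $Y\subset VX$ be $J$-invariant and $J$-finite. A component of $VX\setminus Y$ is \emph{deep} if it is not $J$-finite.
\end{defi}

\begin{lemm}\label{lemm:deep}
Let $A$ be an essential $J$-cut and let $Y$ be a $J$-invariant $J$-finite set containing the vertices of $\delta A$. Then there are at least two deep components. The stabilizer $J_D$ of a deep component $D$ is full, and $D$ is an essential $J_D$-cut. If $J$ is thin, there are only finitely many deep components.
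\end{lemm}

\begin{proof}
Every component meets an edge of the $J$-finite set $\delta Y$, so there are finitely many orbits of components. Hence the union of $Y$ and the components that are not deep is $J$-finite. Each component lies in $A$ or in $A^*$, and so both of these contain a deep one.

Let $D$ be deep. If $e$ and $je$ both lie in $\delta D$, then the vertex of $je$ outside $Y$ lies in $D$ and in $jD$, so $j\in J_D$. As $\delta D\subset\delta Y$, it follows that $\delta D$ is $J_D$-finite. Neither $D$ nor $D^*$ is $J$-finite, and $J_D$ contains $J_v$ for $v\in D$. If $J$ is thin, then $J_D$ has finite index, so each orbit of deep components is finite.
\end{proof}

\section{Expanded subgroups}

We give $\Aut X$ the topology of pointwise convergence. It is a totally disconnected locally compact group in which the stabilizers of vertices and edges are compact and open. Compact subgroups have finite orbits. A group acting on $X$ acts on $\Aut X$ by conjugation.

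Shalom and Willis \cite[\S4]{ShW} show that a polycyclic group of automorphisms of such a group is virtually flat, and Willis \cite{Wi} factorizes the tidy subgroups of a finitely generated flat group. We use these results in the following form.

\begin{theo}[\cite{Wi,ShW}]\label{theo:willis}
Let $J$ be a polycyclic group acting on $X$. There are a subgroup $J_1$ of finite index in $J$, a compact open subgroup $U$ of $\Aut X$ and compact subgroups $U_0,\dots,U_r$ with $U=U_0U_1\cdots U_r$, such that each $W=U_i$ satisfies the following.
\begin{itemize}
\item[(E1)] For every $j\in J_1$, one of $W$ and $jWj^{-1}$ is a subgroup of finite index in the other.
\item[(E2)] The union of the groups $jWj^{-1}$, for $j\in J_1$, is closed.
\end{itemize}
\end{theo}

\begin{defi}\label{defi:expand}
A group $J_1$ \emph{expands} a compact subgroup $W$ of $\Aut X$ if (E1) and (E2) hold and $J_1$ does not normalize $W$.
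\end{defi}

If $J_1$ normalizes every $U_i$, then it normalizes $U$, and $J$ normalizes the intersection of the finitely many $J$-conjugates of $U$. So we have the following alternative.

\begin{coro}\label{coro:alt}
A polycyclic group acting on $X$ normalizes a compact open subgroup of $\Aut X$, or else has a subgroup of finite index that expands a compact subgroup.
\end{coro}

Suppose that $J$ expands $W$. The map
\[
j\mapsto [jWj^{-1}:W\cap jWj^{-1}]\,/\,[W:W\cap jWj^{-1}]
\]
is a non-trivial homomorphism. By (E1) its values are integers or reciprocals of integers. Its image is therefore generated by an integer $q\ge2$, and it has the form $j\mapsto q^{\chi(j)}$ for a surjection $\chi\colon J\to\Z$. We fix the notation
\[
N=\ker\chi,\qquad c\in\chi^{-1}(1),\qquad W_n=c^nWc^{-n},\qquad W_\infty=\bigcup_{n\in\Z}W_n .
\]
Then $jW_nj^{-1}=W_{n+\chi(j)}$, and $W_n$ has index $q$ in $W_{n+1}$. A subgroup of finite index in $J$ also expands $W$, and gives the same groups $W_\infty$ and $\bigcap_nW_n$.

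\begin{lemm}\label{lemm:orbits}
Suppose that a polycyclic group $J$ expands $W$, and let $z$ be a vertex or an edge.
\begin{enumerate}
\item[(i)] There is $\varepsilon>0$ such that $|W_nz|\ge\varepsilon 2^n$ for all $n\ge0$.
\item[(ii)] The stabilizer of $z$ in $J$ is contained in $N$.
\item[(iii)] The orbit $W_\infty z$ meets every $J$-finite set in a finite set.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) By (E2) the stabilizer $Q$ of $z$ in $W_\infty$ is compact. It is the ascending union of the closed subgroups $Q\cap W_n$. By Baire's theorem one of these is open, and so has finite index. Thus $Q\le W_m$ for some $m$, and $|W_nz|=[W_n:Q]\ge q^{n-m}$ for $n\ge m$.

(ii) If $jz=z$, then $|W_{n+\chi(j)}z|=|jW_nz|=|W_nz|$ for every $n$. By (i) this forces $\chi(j)=0$.

(iii) It is enough to show that $Jz\cap W_\infty z$ is finite for every $z$. The group $J$ permutes the $W_\infty$-orbits. Let $S$ be the stabilizer of $W_\infty z$, so that $Jz\cap W_\infty z=Sz$. Since $J$ is polycyclic, $S$ has a finite generating set, and we may take $\chi(s)\le0$ for each generator $s$. Choose $m$ with $sz\in W_mz$ for each of them. Then
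\[
sW_mz=W_{m+\chi(s)}\,sz\subset W_mz .
\]
So the generators permute the finite set $W_mz$, which therefore contains $Sz$.
\end{proof}

\begin{coro}\label{coro:cofinite}
A polycyclic group with finitely many orbits on $VX$ normalizes a compact open subgroup of $\Aut X$.
\end{coro}

\begin{proof}
Otherwise a subgroup of finite index expands some $W$. For a vertex $v$ the orbit $W_\infty v$ is then infinite by (i) and finite by (iii).
\end{proof}

\section{Averaging cuts}\label{sect:average}

In this section $J$ is a thin polycyclic group which expands a compact subgroup $W$. We work towards a contradiction.

\begin{defi}\label{defi:agree}
Two sets $A,B\subset VX$ \emph{agree at infinity}, written $A\approx B$, if for every vertex $v$ there is an $n$ such that $jv\notin A+B$ whenever $\chi(j)\ge n$.
\end{defi}

This is an equivalence relation, and it is preserved by $J$. It is also preserved by $W$. For if $u\in W$ and $\chi(j)\ge0$, then $j^{-1}u^{-1}j\in W$, so that $u^{-1}jv=jv'$ with $v'$ in the finite set $Wv$. Distinct $J$-invariant sets do not agree at infinity.

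The group $W$ might interchange the two sides of a cut, and averaging over it would then lose the cut altogether. We first remove this possibility.

\begin{lemm}\label{lemm:germ}
After replacing $J$ by a subgroup of finite index, there are a $J$-invariant essential $J$-cut $A$ and an open subgroup $P$ of $W$, normalized by $N$, with the following property. For every vertex $v$ there is an $n$ such that
\[
jv\notin A+uA\qquad\text{whenever }u\in P\text{ and }\chi(j)\ge n .
\]
\end{lemm}

\begin{proof}
The group $K=\bigcap_nW_n$ is compact and normalized by $J$. If $Y_0$ is finite, then $KJY_0=JKY_0$ and $KY_0$ is finite. So $K$ takes $J$-finite sets to $J$-finite sets, and we can choose the set $Y$ in Lemma~\ref{lemm:deep} to be $K$-invariant. Then $K$ permutes the finite set $\cd$ of deep components. Replace $J$ by the kernel of its action on $\cd$, and redefine $\chi$, $N$, $c$ and $W_n$ accordingly. This does not change $K$.

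Fix $A\in\cd$ and a finite set $F$ that meets every member of $\cd$. For each $j\in J$, a member of $\cd$ is determined by its intersection with $jF$.

Let $F'$ be any finite set of vertices. The automorphisms $g$ such that $g^{-1}$ coincides on $F'$ with an element of $K$ form an open set containing $K$. By compactness this set contains $W_{-n}$ for some $n=n(F')$. For $g\in W_{-n}$, the set $gA$ then coincides on $F'$ with a member of $\cd$. We apply this to $g=j^{-1}uj$ and translate by $j$, obtaining the following.
\begin{itemize}
\item[$(*)$] If $u\in W$ and $\chi(j)\ge n(F')$, then $uA$ coincides on $jF'$ with a member of $\cd$.
\end{itemize}

Let $\Sigma$ consist of $c$ and a finite symmetric generating set of $N$, and put $n_0=n(F\cup\Sigma F)$. For $u\in W$ and $\chi(j)\ge n_0$, let $D(u,j)$ be the member of $\cd$ that coincides with $uA$ on $jF\cup j\Sigma F$. For $s\in\Sigma$, both $D(u,j)$ and $D(u,js)$ coincide with $uA$ on $jsF$, and so they are equal. Every $j$ with $\chi(j)\ge n_0$ is obtained from $c^{n_0}$ by right multiplications with elements of $\Sigma$. Hence $D(u,j)=D(u)$ does not depend on $j$.

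Now let $v$ be a vertex and use $(*)$ with $F'=F\cup\{v\}$. If $\chi(j)\ge\max\{n_0,n(F')\}$, the member of $\cd$ it provides must be $D(u)$. Thus $jv\notin uA+D(u)$, and the bound on $\chi(j)$ is independent of $u$. In particular $uA\approx D(u)$. Put
\[
P=\{u\in W\mid uA\approx A\}=\{u\in W\mid D(u)=A\}.
\]
The first description shows that $P$ is a subgroup normalized by $N$. The second gives the property in the statement. It also shows that $P$ contains every element of $W$ that fixes $c^{n_0}F$ pointwise, so $P$ is open.
\end{proof}

We now uncross the translates $uA$, for $u\in P$.

\begin{lemm}\label{lemm:half}
With $A$ as in Lemma~\ref{lemm:germ}, there are a set $B\approx A$, a finite set $E$ of edges and an integer $m$ such that
\[
\delta B\subset\{je\mid e\in E,\ \chi(j)\ge -m\}.
\]
\end{lemm}

\begin{proof}
Let $\mu$ be the Haar probability measure on $P$ and define
\[
f(v)=\mu\{u\in P\mid v\in uA\}=\frac{|Pv\cap A|}{|Pv|}.
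\]
This function is invariant under $P$. It is invariant under $N$ as well, because $N$ normalizes $P$ and preserves $A$. For an edge $e=\{v,w\}$ let $I(e)$ be the closed interval between $f(v)$ and $f(w)$. Its length satisfies
\begin{equation}\label{equa:length}
|I(e)|\le\mu\{u\in P\mid u^{-1}e\in\delta A\}=\frac{|Pe\cap\delta A|}{|Pe|}.
\end{equation}

Write $\delta A=JE_0$ with $E_0$ finite. Let $e\in E_0$ and $n\ge0$. Then
\[
Pc^{-n}e\cap\delta A\subset c^{-n}(W_\infty e\cap\delta A),
\qquad
|Pc^{-n}e|\ge\frac{|Wc^{-n}e|}{[W:P]}=\frac{|W_ne|}{[W:P]}.
\]
By parts (iii) and (i) of Lemma~\ref{lemm:orbits}, the length of $I(c^{-n}e)$ is at most a constant times $2^{-n}$. So the intervals $I(c^{-n}e)$, for $e\in E_0$ and $n\ge0$, have finite total length. By the Borel--Cantelli lemma there are $t\in(0,1)$ and $m\ge0$ such that
\begin{equation}\label{equa:level}
t\notin I(c^{-n}e)\qquad\text{for all }e\in E_0\text{ and }n>m .
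\end{equation}
Put $B=\{v\mid f(v)>t\}$.

For a fixed vertex $v$ and large $\chi(j)$, Lemma~\ref{lemm:germ} says that $f(jv)$ is $1$ if $jv\in A$ and $0$ otherwise. Thus $B\approx A$.

Let $e'\in\delta B$. Then $I(e')$ contains $t$ and has positive length. By \eqref{equa:length} we have $e'=uje$ with $u\in P$, $j\in J$ and $e\in E_0$. The invariance of $f$ gives $I(e')=I(c^{\chi(j)}e)$, so $\chi(j)\ge-m$ by \eqref{equa:level}. Hence $j^{-1}uj\in W_m$ and $e'\in jW_me$. We can take $E=W_mE_0$.
\end{proof}

\section{Thin groups and compact open subgroups}

We can now prove our main result on graphs.

\begin{theo}\label{theo:main}
Let a polycyclic group $J$ act on a connected locally finite graph $X$. If $J$ is thin, then it normalizes a compact open subgroup of $\Aut X$.
\end{theo}

\begin{proof}
Suppose not. By Corollary~\ref{coro:alt} we may assume that $J$ expands a compact subgroup $W$. Take $A$, $B$, $E$ and $m$ from Section~\ref{sect:average}, and put
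\[
C=B+cB .
\]
Since $B\approx A=cA\approx cB$, we have $C\approx\emptyset$. Every edge of $\delta C$ lies in $\delta B\cup c\,\delta B$, and so has the form $je$ with $e\in E$ and $\chi(j)\ge-m$. As $E$ is finite and $C\approx\emptyset$, neither vertex of $je$ lies in $C$ once $\chi(j)$ is large. Only finitely many values of $\chi(j)$ remain, and so $C$ is an $N$-cut.

The subgroup $N$ has infinite index, and it is full by Lemma~\ref{lemm:orbits}(ii). Since $J$ is thin, one of $C$ and $C^*$ is $N$-finite. For a vertex $v$, the set $C^*$ contains $c^nv$ for all large $n$, and these vertices lie in distinct $N$-orbits, again by Lemma~\ref{lemm:orbits}(ii). Hence $C$ is $N$-finite, and $JC$ is $J$-finite.

As $A$ is essential, we can choose $v\in A\setminus JC$ and $w\in A^*\setminus JC$. For every $n\in\Z$ we have $c^nv\notin C$, which means that $c^nv\in B$ if and only if $c^{n-1}v\in B$. For large $n$ we have $c^nv\in B$, because $B\approx A$. So $c^nv\in B$ for all $n\in\Z$. In the same way $c^nw\notin B$ for all $n\in\Z$.

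Take a path from $v$ to $w$. Each of its translates by a power of $c$ contains an edge of $\delta B$. So there are an edge $e'$ of the path and an edge $e\in E$ such that, for infinitely many $n<0$,
\[
c^ne'=j_ne\qquad\text{with }\chi(j_n)\ge-m .
\]
The elements $j_n^{-1}c^n$ all take $e'$ to $e$. By Lemma~\ref{lemm:orbits}(ii), $\chi$ has the same value on all of them. But $\chi(j_n^{-1}c^n)\le m+n$, which tends to $-\infty$. This is a contradiction.
\end{proof}

For cyclic groups the theorem reads as follows.

\begin{coro}
Let $g$ be an automorphism of a one-ended locally finite graph $X$. If $\langle g\rangle$ separates $X$, then $g$ normalizes a compact open subgroup of $\Aut X$.
\end{coro}

Example~\ref{exam:tree} shows that the assumption of one end cannot be dropped.

\section{Applications}

We will repeatedly use the fact that a uniform lattice in a locally compact group meets every open subgroup $O$ in a uniform lattice of $O$. Recall also that a subgroup of infinite index in a polycyclic group has smaller Hirsch length.

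\subsection{Groups acting on the same graph}
The following applies in particular to groups with isomorphic Cayley graphs.

\begin{theo}\label{theo:graph}
Let $G$ and $H$ act on $X$ with finite stabilizers and finitely many orbits. Let $J$ be a polycyclic subgroup that separates $G$, and suppose that no subgroup of infinite index in $J$ does so. Then $H$ has a subgroup $J'$ whose orbits are at finite Hausdorff distance from those of $J$. It separates $H$, and $J$ and $J'$ have isomorphic subgroups of finite index.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm:qi} the group $J$ is thin on $X$. So it normalizes a compact open subgroup $U$, and its image generates with $U$ an open subgroup $O$ of $\Aut X$. Let $J'$ be the preimage of $O$ in $H$. The images of $J$ and $J'$ are both cocompact in $O$. This gives the statement on orbits, and $J'$ separates $H$ by Lemma~\ref{lemm:qi}.

Both groups map to the discrete polycyclic group $O/U$ with finite kernel and with image of finite index. So both are virtually polycyclic. They have torsion-free subgroups of finite index, and these embed with finite index in $O/U$.
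\end{proof}

\subsection{Groups with a common model geometry}
The isometry group of a general model geometry acts on a locally finite graph, but the stabilizers need not be compact. The next lemma compares separation in such a graph with separation in the group.

\begin{lemm}\label{lemm:fibres}
Let a finitely generated group $G$ act on $X$ with finitely many orbits, and suppose that the vertex stabilizer $\Lambda=G_x$ is finitely generated. Let $J\le G$ separate $G$, and suppose that $VX$ is not $J$-finite. Then $J\cap\Lambda$ has finite index in $\Lambda$. Moreover a full subgroup of $J$ separates $X$ if and only if it separates $G$.
\end{lemm}

\begin{proof}
Choose a finite generating set of $G$ that contains one of $\Lambda$. The graph with vertex set $Gx$ and edges $\{gx,gsx\}$, where $s$ is a generator outside $\Lambda$, is locally finite, and its inclusion in $X$ is an equivariant quasi-isometry. By Lemma~\ref{lemm:qi} we may take this graph to be $X$. The fibres of the map $p\colon G\to VX$, $g\mapsto gx$, are the cosets $g\Lambda$. They are connected in the Cayley graph. Any two are at finite Hausdorff distance, because $\Lambda$ is commensurable with its conjugates.

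Let $A\subset G$ be an essential $J$-cut. Let $Z$ be a $J$-invariant $J$-finite subset of $VX$ containing the images of the vertices of $\delta A$. Then $Z\ne VX$, and each fibre over $VX\setminus Z$ lies in $A$ or in $A^*$.

Suppose that $\Lambda$ is not $J$-finite. Then no fibre is $J$-finite, so every fibre has vertices arbitrarily far from $\delta A$. Since fibres are at finite Hausdorff distance, those over $VX\setminus Z$ all lie on the same side, say in $A^*$. Write $Z=Jz_1\cup\dots\cup Jz_k$ and fix $y\notin Z$. Let $r$ bound the Hausdorff distances between $p^{-1}(y)$ and the fibres $p^{-1}(z_i)$. Then $p^{-1}(jz_i)$ lies within distance $r$ of $p^{-1}(jy)\subset A^*$. So every vertex of $A$ is within distance $r$ of $A^*$, and $A$ is $J$-finite, a contradiction. Thus $\Lambda$ is $J$-finite, which is the first statement.

Let $J'$ be a full subgroup of $J$. Then every fibre is $J'$-finite, so a subset of $G$ is $J'$-finite if and only if its image is. It follows that $D\subset VX$ is an essential $J'$-cut if and only if $p^{-1}(D)$ is one. Finally, a $J'$-cut in $G$ differs from a union of fibres only in the fibres that meet its coboundary, and these form a $J'$-finite set.
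\end{proof}

We need the following standard facts. In (F1) and (F2), $V$ is a locally compact group that is \emph{almost connected}, which means that its quotient by the identity component is compact.
\begin{itemize}
\item[(F1)] An amenable discrete subgroup of $V$ is virtually polycyclic. This follows from the Tits alternative and \cite{HN}.
\item[(F2)] Let $R$ be the amenable radical of $V$ and let $S$ be the identity component of $V/R$. Then $S$ is a semisimple Lie group with trivial centre and no compact factors, and $V/R$ embeds as an open subgroup of $\Aut S$. The image of a uniform lattice of $V$ is a uniform lattice of $\Aut S$ with discrete normalizer. See \cite{MZ}, \cite[Chapters 5 and 8]{Ra} and \cite{Gn}.
\item[(F3)] Quasi-isometric virtually polycyclic groups have the same Hirsch length \cite{Ge}.
\item[(F4)] An infinite virtually polycyclic group $\Gamma$ of Hirsch length $h$ has $\sigma(\Gamma)=h-1$. The lower bound is coarse Alexander duality \cite{KK}. For the upper bound, a subgroup of finite index maps onto $\Z$.
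\end{itemize}

\begin{theo}\label{theo:model}
If $G$ and $H$ act properly and cocompactly by isometries on the same proper geodesic metric space, then $\sigma(G)=\sigma(H)$.
\end{theo}

\begin{proof}
Let $L$ be the isometry group of the space. It is locally compact and compactly generated. After dividing by finite kernels, $G$ and $H$ are uniform lattices in $L$. By symmetry it is enough to show that $\sigma(H)\le\sigma(G)$ when $\sigma(G)$ is finite. Let $J$ be a polycyclic subgroup of Hirsch length $\sigma(G)$ that separates $G$.

By van Dantzig's theorem $L$ has an open almost connected subgroup $V_0$. Let $X$ be the graph on $L/V_0$ in which distinct cosets $gV_0$ and $gsV_0$ are adjacent, for $g\in L$ and $s$ in a compact generating set. It is connected and locally finite. The group $G$ acts on it with finitely many orbits. The stabilizer $\Lambda=G\cap V_0$ is a uniform lattice in the compactly generated group $V_0$, so it is finitely generated.

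If $VX$ is not $J$-finite, then $J$ is thin on $X$ by Lemma~\ref{lemm:fibres} and the choice of $J$. So Theorem~\ref{theo:main} or Corollary~\ref{coro:cofinite} applies, and $J$ normalizes a compact open subgroup of $\Aut X$. Let $V$ be its preimage in $L$. Then $V$ is open and commensurable with $V_0$, so it is almost connected. It is normal in the open subgroup $O=JV$, and $O/V$ is polycyclic. By (F1), every amenable discrete subgroup of $O$ is therefore virtually polycyclic.

\emph{Case 1. The set $VX$ is not $J$-finite.} By Lemma~\ref{lemm:fibres}, $J\cap\Lambda$ has finite index in $\Lambda$. So $J\cap V$ is cocompact in $V$, and $J$ is a uniform lattice in $O$. Thus $O$ is amenable, and its uniform lattice $J'=H\cap O$ is virtually polycyclic. The groups $J$ and $J'$ are quasi-isometric, so they have the same Hirsch length by (F3). Their orbits in the model geometry are at finite Hausdorff distance, so $J'$ separates $H$ by Lemma~\ref{lemm:qi}.

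\emph{Case 2. The set $VX$ is $J$-finite.} Now $L$ is a finite union of sets $JgV_0$. Each of these lies in finitely many right cosets of $O$, because $gV_0g^{-1}$ is commensurable with $V$. So $O$ has finite index in $L$, and we may assume that $G,H\le O$.

Take $R$ and $S$ as in (F2). Conjugation defines a homomorphism $\pi\colon O\to\Aut S$, whose restriction to $V$ has kernel $R$. Since $O/V$ is polycyclic, $\ker\pi$ is amenable. Let $\Gamma$ be $G$ or $H$. Then $\pi(\Gamma)$ contains $\pi(\Gamma\cap V)$ as a normal subgroup, so by (F2) it is a uniform lattice in $\Aut S$. Hence $\Gamma_0=\Gamma\cap\ker\pi$ is a uniform lattice in $\ker\pi$. It follows that $G_0$ and $H_0$ are virtually polycyclic, and by (F3) they have the same Hirsch length $h$. If $S$ is trivial, then $G=G_0$ and $H=H_0$, and (F4) finishes the proof.

Suppose that $S$ is non-trivial, and let $d\ge2$ be the dimension of its symmetric space. Then $\pi(J)$ has infinite index in the non-amenable group $\pi(G)$. Apply Lemma~\ref{lemm:fibres} to the action of $G$ on a Cayley graph of $\pi(G)$. We find that $J\cap G_0$ has finite index in $G_0$ and that $\pi(J)$ separates $\pi(G)$.

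By the solvable subgroup and flat torus theorems \cite[Chapter II.7]{BH}, a subgroup of finite index in $\pi(J)$ is free abelian, of rank $k$ say, and acts cocompactly on a $k$-dimensional flat. In a symmetric space of non-compact type we have $2k\le d$. If a flat has codimension at least two, then the complement of each of its tubular neighbourhoods is connected, and $\pi(J)$ could not separate. So $k=d-1$, which gives $d=2$ and $k=1$. Thus $\sigma(G)=h+1$, and $\pi(H)$ acts properly and cocompactly on the hyperbolic plane. A hyperbolic element generates a subgroup that separates $\pi(H)$. Its preimage in $H$ is virtually polycyclic of Hirsch length $h+1$, and it separates $H$.
\end{proof}

\subsection{Splittings}
By a splitting we mean a non-trivial decomposition as an amalgamated free product or an HNN-extension.

\begin{defi}\label{defi:exc}
A group is \emph{exceptional} if it is virtually polycyclic, or if it has a virtually polycyclic normal subgroup whose quotient is a discrete cocompact group of isometries of the hyperbolic plane.
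\end{defi}

A subgroup $J$ of a finitely generated group $\Gamma$ has \emph{codimension one} if there is a $J$-invariant essential $J$-cut in a Cayley graph of $\Gamma$. This is the case if $\Gamma$ splits over $J$. By Lemma~\ref{lemm:deep} every separating subgroup contains a subgroup of codimension one. So $\sigma(\Gamma)$ is also the least Hirsch length of a virtually polycyclic subgroup of codimension one, and the algebraic torus theorem can be stated as follows.

\begin{theo}[Dunwoody and Swenson \cite{DS}]\label{theo:torus}
Let $\Gamma$ be finitely generated with $\sigma(\Gamma)=n<\infty$. Then $\Gamma$ splits over a virtually polycyclic subgroup of Hirsch length $n$, or $\Gamma$ is exceptional. If $n=1$, then in the second case $\Gamma$ is virtually the fundamental group of a closed surface.
\end{theo}

\begin{coro}
Let $G$ and $H$ have a common model geometry, and suppose that $H$ is not exceptional. If $G$ splits over a virtually polycyclic subgroup of Hirsch length $n$, then $H$ splits over one of Hirsch length at most $n$. If neither group is exceptional, then the least Hirsch length that occurs is the same for both.
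\end{coro}

\begin{proof}
We have $\sigma(H)=\sigma(G)\le n$ by Theorem~\ref{theo:model}, and Theorem~\ref{theo:torus} applies to $H$. The last statement follows by symmetry.
\end{proof}

\begin{coro}
Let $G$ be a one-ended finitely generated group that splits over a two-ended subgroup. If $H$ has a common model geometry with $G$, then $H$ splits over a two-ended subgroup or is virtually the fundamental group of a closed surface.
\end{coro}

\begin{proof}
The splitting gives $\sigma(G)\le1$, and $\sigma(G)\ne0$ because $G$ has one end. So $\sigma(H)=1$, and we apply Theorem~\ref{theo:torus}.
\end{proof}

Example~\ref{exam:triangle} shows that the second alternative is needed.

\end{document}
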